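# Exact relations between the $\pi\pi$ and $K\bar K$ spectra in the $f_0(980)$ region of $D_s^+\to\pi^+\pi^+\pi^-$ and $D_s^+\to\pi^+K\bar K$ decays

Claude

*Autonomous unpublished manuscript*

## Abstract

The relative strength of the $S$-wave $\pi^+\pi^-$ and $K^+K^-$ distributions in these decays has so far been predicted from models of the weak vertex and of meson rescattering. We show that it is encoded in the line shapes themselves. From the analytic structure at the two kaon thresholds we derive closed formulas for the $K^+K^-$ and $K^0\bar K^0$ distributions, including their normalization and relative phase, in terms of the $\pi^+\pi^-$ intensity and the on-shell scattering matrix. The formulas involve no expansion in the kaon momentum. They hold for complex, energy dependent production in either isospin, and hence allow for rescattering of the bachelor pion and for Bose symmetrization. We also obtain a sum rule from which the scattering matrix drops out. For a real isoscalar source, the $\pi^+\pi^-$ distribution alone determines the $K^+K^-$ one. Combined with the kaon data, the relations imply a strong $\pi^+\pi^-$ cusp at 987 MeV and point to a much weaker one at 995 MeV, whereas an isoscalar source gives two comparable cusps.

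## I. Introduction

Three-body decays of charmed mesons now provide some of the most detailed information on the light scalar mesons. The $\pi^+\pi^-$ $S$ wave of $D_s^+\to\pi^+\pi^+\pi^-$ has been measured by BaBar, BESIII and LHCb [1, 2], and the $K^+K^-$ $S$ wave of $D_s^+\to\pi^+K^+K^-$ by BaBar and BESIII [3, 4]. Both are strongly enhanced near the $K\bar K$ threshold. With $S(980)$ denoting the unresolved sum of $f_0(980)$ and $a_0(980)$, BESIII finds [4, 5]

$$\mathcal B(D_s^+\to\pi^+S(980)\to\pi^+K^+K^-)=(1.05\pm0.04\pm0.06)\%, \tag{1}$$

$$\mathcal B(D_s^+\to\pi^+K_S^0K_S^0)=(0.68\pm0.04\pm0.01)\%. \tag{2}$$

Dias, Navarra, Nielsen and Oset [6] predicted the relative size of the $\pi^+\pi^-$ and $K^+K^-$ distributions. They used a constant, real $s\bar s$ source, a noninteracting bachelor pion, and chiral unitary amplitudes with a cutoff. Later chiral unitary studies added internal $W$ emission and again attributed the kaon enhancement to the $f_0(980)$ [7]. Achasov and Shestakov described the LHCb amplitude with complex constant sources, taken equal for charged and neutral kaons [8]. Dispersive treatments of related decays improve the scattering input, but they too parametrize the source [9].

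The data call these source models into question. The phase of the decay amplitude does not follow the $\pi\pi$ phase shift [2, 8]. Moreover, an isoscalar source feeds charged and neutral kaons almost equally, while the $S(980)$ contribution to Eq. (2) has a significance below $0.1\sigma$. BESIII attributes this to $f_0$–$a_0$ interference [5].

In this work we determine the relative strength without a source model. The main results are the reconstruction formulas, Eqs. (11) and (13), the sum rule, Eq. (15), and the formula for real sources, Eq. (18).

## II. Formalism

Let $s=M_{inv}^2$ be the squared mass of the pair recoiling against the bachelor $\pi^+$. We use the labels $c=1$ for $K^+K^-$, $c=2$ for $K^0\bar K^0$, and $\pi$ for $\pi^+\pi^-$. The kaon thresholds are $\sqrt{s_1}=987.4$ MeV and $\sqrt{s_2}=995.2$ MeV. The indices $f,g$ run over all coupled channels, including $\pi^0\pi^0$ and $\pi^0\eta$.

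We begin with the $S$ wave. In terms of the decay amplitudes $A_f$, the distributions are

$$I_f\equiv\frac{d\Gamma_f}{dM_{inv}}=|a_f|^2,\qquad a_f=\sqrt{w\rho_f}\,A_f,\qquad w=\frac{\sqrt s\,p_\pi}{64\pi^3M_{D_s}^2}. \tag{3}$$

Here $\rho_f=2k_f/\sqrt s$, $k_f$ is the momentum in the pair frame, and $p_\pi$ is the bachelor momentum in the $D_s^+$ frame. Each $\pi^+\pi^+\pi^-$ event is entered twice in $I_\pi$, once for each $\pi^+\pi^-$ combination, which cancels the symmetry factor $1/2$. The two-body amplitudes $t$ are normalized so that $S_{fg}=\delta_{fg}+2i\sqrt{\rho_f\rho_g}\,t_{fg}$ is unitary on the open channels.

The threshold singularities are carried by

$$x_c(s)=-\sqrt{s_c/s-1}, \tag{4}$$

which equals $-|\rho_c|$ below $s_c$ and $i\rho_c$ on the upper rim of the cut.

A diagram has a normal threshold at $s=s_c$ when, after the bachelor has left, it passes through a state consisting of the pair $c$ alone. Each such loop is $x_c$ times the on-shell amplitudes on its two sides, plus a term regular at $s_c$. Summing over any number of loops gives

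$$A=b+\tau xA,\qquad t=\tau+\tau x\,t, \tag{5}$$

where $x$ is diagonal, with entries $x_1,x_2$ in the kaon channels and zero elsewhere. This is the standard reduced $K$-matrix form of unitarity in a subenergy [10].

**Our dynamical input is Eq. (5), with $b(s)$ and $\tau(s)$ meromorphic in a complex neighborhood $W$ of a real interval that contains the thresholds considered.** The functions $b_f$ are otherwise arbitrary and complex. They contain the weak vertex, the hadronization, the non-kaonic loops, the exchange of the two $\pi^+$, and every interaction of the bachelor.

The other prominent singularities are well separated from the kaon thresholds. The $\eta\eta$ channel opens at 1096 MeV, the $\bar K^*(892)$ band enters the Dalitz plot only at $M_{inv}\simeq1.19$ GeV, and triangle singularities due to unstable resonances lie off the real axis. We neglect radiative corrections. We also neglect the weak branch points due to multimeson thresholds and to crossed thresholds touching the Dalitz boundary; strictly, the interval ends at the first of these.

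We first relate amplitudes on different sheets. Fix a physical $s$ and a set $C$ of open kaon channels:

- $C=\{1\}$ if $s_1<s<s_2$;
- $C=\{2\}$ or $C=\{1,2\}$ if $s>s_2$.

The index $j$ denotes an open channel outside $C$. Let $x'$ be $x$ with the signs reversed in $C$, and let $A'=(1-\tau x')^{-1}b$. From $(1-\tau x)A=(1-\tau x')A'$ and $t=(1-\tau x)^{-1}\tau$ we get $A-A'=t\,(x-x')A'$. With $a'_f=\sqrt{w\rho_f}A'_f$, this is the usual discontinuity relation

$$a_C=S_{CC}\,a'_C,\qquad a_j-a'_j=S_{jC}\,a'_C . \tag{6}$$

The next step is to express $a'$ through intensities. We define two continuations of a distribution:

- $\tilde I_j$ is $I_j$ taken on the interval just below the thresholds in $C$ and continued to $s$ through the upper half plane.
- $I_f^\sharp$ is $I_f$ continued from $s$ once around the thresholds in $C$ and back to $s$.

Both are uniquely fixed by the distribution on the real axis. For a single threshold, if $I=F_-(|\rho|)$ below it and $I=F_+(\rho)$ above it, then $\tilde I=F_-(-i\rho)$ and $I^\sharp=F_+(-\rho)$.

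By Eq. (5), $A_f=\mathcal A_f(s;x)$ is rational in $x$, with coefficients meromorphic in $W$. We take $W$ symmetric about the real axis, and define $\bar{\mathcal A}_f$ by replacing each coefficient $q(s)$ with $q(s^*)^*$. Then, on the real axis,

$$I_f=w\rho_f\,\mathcal A_f(s;x)\,\bar{\mathcal A}_f(s;y),\qquad y_c=\begin{cases}x_c,&s<s_c,\\-x_c,&s>s_c.\end{cases} \tag{7}$$

Continuation from below preserves $y_c=x_c$ for $c\in C$. At the end point $x_c$ is imaginary, so $y_c=(x'_c)^*$ and the last factor has become $A_j'^*$. A circuit around the thresholds instead reverses $x_c$, $y_c$ and $\rho_c$ for all $c\in C$. Therefore

$$\tilde I_j=a_j\,a_j'^*,\qquad I_j^\sharp=|a'_j|^2,\qquad I_c^\sharp=-|a'_c|^2\quad(c\in C). \tag{8}$$

Two expressions for the discontinuity follow:

$$I_j-\tilde I_j=a_j\,(a_j-a'_j)^*, \tag{9}$$

$$\Delta I_j\equiv I_j+I_j^\sharp-2\,\mathrm{Re}\,\tilde I_j=|a_j-a'_j|^2 . \tag{10}$$

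Three extensions are useful for comparison with experiment.

*Backgrounds.* Adding a function regular in $W$ to $A_\pi$ only changes $b_\pi$. Thus $I_\pi$ may be either the full $S$-wave projection or the isobar $S$ wave of Refs. [1, 2]. The operation $\Delta$ is linear and annihilates real regular functions, so it also removes any such incoherent background.

*Higher waves.* Equations (5)–(10) hold in each wave $\ell$ once $k_c^\ell$ is factored out of the kaon amplitudes and $x_c,\rho_c$ are multiplied by $k_c^{2\ell}$. Equations (9) and (10) also hold for the Dalitz density at a fixed crossed invariant mass. By orthogonality of the Legendre polynomials, the angular integral of $|a_j-a_j'|^2$ is the sum of the partial-wave contributions. Near a single threshold the $\ell$th term is of order $\rho_c^{2+4\ell}$.

*Coulomb attraction.* The $K^+K^-$ Coulomb force replaces $x_1$ by another function, analytic in the upper half plane and real below threshold. Its imaginary part above threshold is $\rho_1$ times the Sommerfeld factor [11]. Including this factor in $\rho_1$ and setting $x_1'=x_1^*$ leaves Eqs. (6) and (9) unchanged. The operation $\sharp$ must then be read as the exchange $x_c\leftrightarrow y_c$, $\rho_c\to-\rho_c$ in Eq. (7).

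## III. Results

### Reconstruction of the kaon distributions

For $C=\{c\}$, Eq. (6) gives $a_\pi-a'_\pi=S_{\pi c}\,a_c/S_{cc}$. Inserting this in Eq. (9) and taking the squared modulus, we obtain

$$\boxed{\,I_c=\left|\frac{S_{cc}}{S_{\pi c}}\right|^2\frac{|I_\pi-\tilde I_\pi|^2}{I_\pi}\,} \tag{11}$$

This is the $K^+K^-$ distribution between the thresholds, and the $K^0\bar K^0$ distribution above $s_2$. The source $b$ has dropped out, and no phase measurement of the decay amplitude is required.

To obtain $K^+K^-$ above $s_2$ we use both choices of $C$. Let $X_C=(I_\pi-\tilde I_\pi)^*/\sqrt{I_\pi}$, and choose the common phase of the amplitudes at the given $s$ so that $a_\pi>0$. Equations (6) and (9) give $X_C=S_{\pi C}S_{CC}^{-1}a_C$. Writing out the $2\times2$ inverse,

$$X_{\{2\}}=\frac{S_{\pi2}}{S_{22}}a_2,\qquad X_{\{1,2\}}-X_{\{2\}}=\frac{S_{\pi1}S_{22}-S_{\pi2}S_{21}}{S_{11}S_{22}-S_{12}S_{21}}\left(a_1-\frac{S_{12}}{S_{22}}a_2\right). \tag{12}$$

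This triangular system has the solution

$$\boxed{\begin{aligned}a_2&=\frac{S_{22}}{S_{\pi2}}X_{\{2\}},\\ a_1&=\frac{S_{12}}{S_{\pi2}}X_{\{2\}}+\frac{S_{11}S_{22}-S_{12}S_{21}}{S_{\pi1}S_{22}-S_{\pi2}S_{21}}\left(X_{\{1,2\}}-X_{\{2\}}\right).\end{aligned}} \tag{13}$$

Neither denominator vanishes identically, because both kaon pairs couple to $\pi^+\pi^-$ and the second denominator tends to $S_{\pi1}$ as $s\to s_2$. Isolated zeros are covered by continuity.

The $\pi^+\pi^-$ intensity therefore determines both kaon distributions and their relative phase. In particular, it determines the isovector combination $A_1-A_2$ of the $S(980)$, although an $S$-wave pion pair cannot have isospin one. This is possible because the two thresholds do not coincide.

### Elimination of the scattering matrix

The columns of $S$ are orthonormal. Together with Eq. (6), this implies

$$\sum_j|a_j-a'_j|^2=a_C'^\dagger\left(1-S_{CC}^\dagger S_{CC}\right)a'_C=\sum_{c\in C}\left(|a'_c|^2-|a_c|^2\right). \tag{14}$$

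Using Eqs. (8) and (10), we find

$$\boxed{\,\sum_{j\notin C}\Delta I_j=-\sum_{c\in C}\left(I_c+I_c^\sharp\right)} \tag{15}$$

This sum rule contains only decay distributions. It is linear and holds wave by wave, so it also applies to the complete mass spectra, with the $\phi$ included and no partial-wave analysis. If the kaon distributions on the right are known only up to a common factor, Eq. (15) fixes that factor.

One can also work with just two spectra. For a single threshold, Eqs. (6) and (8) give $\eta_c^2\equiv|S_{cc}|^2=-I_c/I_c^\sharp$. Let $r_c=|S_{\pi c}|^2/(1-\eta_c^2)$ be the fraction of inelastic $S$-wave collisions of the pair $c$ that end in $\pi^+\pi^-$. Equation (11) becomes

$$\frac{I_c}{I_\pi}=\frac1{r_c}\,\frac{|R-1|^2}{-I_c^\sharp/I_c-1},\qquad R=\frac{\tilde I_\pi}{I_\pi}. \tag{16}$$

The right side is independent of the normalization of either spectrum. The pions produced by $S$-wave $K\bar K$ annihilation have isospin zero, so $r_c\le2/3$. The two shapes alone therefore give a lower bound on the relative strength.

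### Real isoscalar sources

Now take the isospin limit, with only the isoscalar $\pi\pi$ and $K\bar K$ channels open. Suppose that the source is real, so that the coupled-channel Watson relation $a=Sa^*$ holds [12]. Denoting the two channels by $\pi$ and $K$, Eq. (6) gives

$$a'_\pi=a_\pi-\frac{S_{\pi K}}{S_{KK}}a_K=\frac{\det S}{S_{KK}}\,a_\pi^* . \tag{17}$$

Hence $|R|=|a'_\pi/a_\pi|=1/\eta$, where $\eta=|S_{KK}|$. We insert this and $|S_{\pi K}|^2=1-\eta^2$ in Eq. (11). The charged states carry $1/2$ of the kaon rate and $2/3$ of the pion rate, so

$$\boxed{\,\frac{d\Gamma_{K^+K^-}/dM_{inv}}{d\Gamma_{\pi^+\pi^-}/dM_{inv}}=\frac34\,\frac{|R-1|^2}{|R|^2-1}\,} \tag{18}$$

For such a source the pion line shape determines the shape and size of the kaon distribution with no scattering input. The hypothesis can itself be tested with shapes, since it requires $|R|^2=-I_K^\sharp/I_K$.

### Threshold limit and existing data

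We return to an arbitrary source and physical masses, and leave out the Coulomb force. Near one threshold, write $\rho=\rho_c$ and

$$I_\pi=\begin{cases}I_0(1-\alpha\rho)+\gamma_+\rho^2+\dots,&s>s_c,\\ I_0(1-\beta|\rho|)+\gamma_-|\rho|^2+\dots,&s<s_c,\end{cases}\qquad I_c=N_c\,\rho\,(1-\lambda_c\rho+\dots). \tag{19}$$

To leading order, $I_\pi-\tilde I_\pi=-I_0(\alpha+i\beta)\rho$ and $\Delta I_\pi=2(\gamma_++\gamma_-)\rho^2$. Also $\eta_c^2\simeq1-2\lambda_c\rho$, so that $|S_{\pi c}|^2\simeq\sigma_c\rho$ with $\sigma_c=2r_c\lambda_c$. Equations (10) and (11) reduce to

$$I_0(\alpha^2+\beta^2)=2(\gamma_++\gamma_-)=\sigma_cN_c . \tag{20}$$

For the angle-integrated spectrum the second equality still holds. The first becomes $\le$, by the Cauchy–Schwarz inequality applied to Eq. (9).

Since $\rho^2\simeq(M_{inv}-2m_K)/m_K$, the slope $dI_\pi/dM_{inv}$ jumps by $\sigma_cN_c/(2m_K)$ once the square-root terms are subtracted. At this order, Eq. (15) says that these jumps cancel in the sum over all channels.

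The following numbers are estimates from published tables, not fits. We normalize the distributions to branching fractions, using $\mathcal B(D_s^+\to\pi^+K^+K^-)=5.39\%$ as in Ref. [6].

In Tables II and III of Ref. [3], the five 4 MeV bins centered from 1.012 to 1.028 GeV contain about $35.1\%$ of the decays. They give $\sum(|\mathcal S|^2+|\mathcal P|^2)k_1=9.08\times10^4$ GeV. The threshold bin has $|\mathcal S|^2=22178\pm3120$. Ignoring the Coulomb factor and the variation across that bin,

$$N_1\simeq0.0539\times\frac{0.351}{4\ \mathrm{MeV}}\times\frac{22178\,m_{K^+}}{9.08\times10^4\ \mathrm{GeV}}\times\frac{0.728}{0.711}\simeq0.58\ \mathrm{GeV}^{-1}, \tag{21}$$

where the last factor is the ratio of bachelor momenta.

For $\sigma_c$ we first use a Flatté form,

$$|S_{\pi c}|^2=\frac{\tfrac43\,m_0^2\,g_\pi g_K\,\rho_\pi\rho_c}{\left|m_0^2-s-im_0\left[g_\pi\rho_\pi+\tfrac12g_K(\rho_1+\rho_2)\right]\right|^2}. \tag{22}$$

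The values $m_0=945.4$ MeV, $g_\pi=167$ MeV and $g_K/g_\pi=3.47$ [13] give $\sigma_1\simeq4.4$ and $\sigma_2\simeq2.5$. The isospin-symmetric dispersive fit of Ref. [14] has $1-\eta^2\simeq24\rho$ at threshold, which corresponds to $\sigma_c\simeq8$. At the $K^+K^-$ threshold we thus expect

$$\gamma_++\gamma_-\approx1.3\text{–}2.3\ \mathrm{GeV}^{-1}, \tag{23}$$

whatever the production mechanism. The range shows only the spread between the two scattering inputs. For $I_0\sim0.1\ \mathrm{GeV}^{-1}$, that is, a 1% branching fraction spread over 100 MeV, Eq. (20) gives $\sqrt{\alpha^2+\beta^2}\approx5$–$7$. The $S$-wave intensity then changes by roughly 20% within 1 MeV of the threshold.

The cusp at the neutral threshold has relative strength $\sigma_2N_2/(\sigma_1N_1)$. For an isoscalar source this ratio is of order one, and it tends to one as the kaon masses become equal.

The data indicate a much smaller value. In the window $1019\pm15$ MeV, Table II of Ref. [3] gives an $S$-wave $K^+K^-$ branching fraction of $0.079\times0.378\times5.39\%=1.6\times10^{-3}$. With equal amplitudes, the factors $1/2$ for $K_S^0K_S^0$ and $\rho_2/\rho_1\simeq0.87$ would give $7\times10^{-4}$. For uniform efficiency, that is about 40 of the 412 BESIII events in this window alone. BESIII reports almost no signal below 1.1 GeV [5].

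If this suppression persists down to threshold, Eq. (20) forces the $\pi^+\pi^-$ cusp at 995 MeV to be much weaker than the one at 987 MeV. Reference [5] quotes no upper limit, so we cannot yet give a numerical bound.

## IV. A discussion on line shape models and the present relations

The calculation of Ref. [6] is a special case of Eq. (5). Its amplitudes are $A=(1-VG)^{-1}h$, with a real kernel $V$ and real hadronization weights $h$. Separating the kaon branch points as $G=G_r-x/16\pi$, we find

$$\tau=-\frac{1}{16\pi}(1-VG_r)^{-1}V,\qquad b=(1-VG_r)^{-1}h . \tag{24}$$

The identity $(1-VG)A=(1-VG^*)A^*$ then gives $a=Sa^*$. Thus, in the isospin limit and below the $\eta\eta$ threshold, the $K^+K^-$ curve in Fig. 5 of that work follows from its $\pi^+\pi^-$ curve through Eq. (18). The same equation holds for any other kernel, cutoff or real isoscalar source. When the source is complex or has an isovector part, Eqs. (11), (13) and (15) still apply.

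As an elementary check, take $I_\pi\propto|e-i\Gamma-ig\rho|^{-2}$ with $e=m_0^2-s$. Below threshold this is $[(e+g|\rho|)^2+\Gamma^2]^{-1}$, so

$$R=\frac{e+i\Gamma+ig\rho}{e+i\Gamma-ig\rho},\qquad\frac{|R-1|^2}{|R|^2-1}=\frac{g\rho}{\Gamma}. \tag{25}$$

This is the Flatté ratio of partial widths, as it must be.

Our relations take the line shape as input, whereas a model also predicts it. Some such input is unavoidable once the source is left free. At any single energy, $b=(1-\tau x)A$ can be chosen to give $A_\pi$, $A_1$ and $A_2$ arbitrary values, so the scattering matrix alone does not restrict their ratios.

Several of our ingredients are classical. That a cusp is proportional, at leading order, to a production amplitude times a rescattering amplitude goes back to Wigner, Baz, and Budini and Fonda [15]. It underlies the $K\to3\pi$ method of Cabibbo and Isidori [16], and Eq. (20) with a given $\sigma_c$ is the corresponding statement here. Near-threshold line shapes, including those with two close thresholds, have been classified in momentum expansions [17]. The transfer of isovector strength to $\pi\pi$ through the kaon mass difference is the mechanism of $a_0$–$f_0$ mixing [18].

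For real sources, unitarity constraints of the type studied by Łukaszuk [19] confine $I_K/I_\pi$ between $(1-\eta)/(1+\eta)$ and its inverse. Equation (18) gives the actual value within that interval and does not need $\eta$ as input. To our knowledge, the exact intensity relations (11), (13), (15) and (18) have not been given before.

The practical limitation is that analytic continuation amplifies errors. The loss can be bounded. Consider a single threshold and two parametrizations of $I_\pi$ with the same poles. Let $\delta(\rho)$ be the difference of their continuations $\tilde I_\pi$, multiplied by a polynomial that removes those poles. Suppose that $\delta$ is analytic with $|\delta|\le M$ for $|\rho|<\rho_0$, and that $|\delta|\le\epsilon\le M$ on the measured segment $\rho\in[0,i\rho_0)$.

The variable $\zeta=\sqrt{-i\rho/\rho_0}$ maps the slit disc onto the upper half of the unit disc, and the slit onto its diameter. The harmonic measure of the diameter is $1-\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$. The physical point $\rho=u\rho_0$, with $0<u<1$, maps to $\zeta=\sqrt u\,e^{3\pi i/4}$. The two-constants theorem [20] then gives

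$$|\delta(u\rho_0)|\le\epsilon^{\omega}M^{1-\omega},\qquad\omega=1-\frac2\pi\arctan\frac{\sqrt{2u}}{1-u}. \tag{26}$$

The exponent tends to one at threshold and is $0.52$ at $u=1/4$. With two thresholds, the same bound holds with the harmonic measure on their Riemann surface.

The thresholds are only 8 MeV apart, so the expansions in Eq. (19) have a small range. An analysis should fit the form (7), which keeps both square roots and the Coulomb factor, and fold it with the resolution. The linear splines of Ref. [2] do not have this structure and cannot be continued. The resolution quoted there, 2.3 MeV at the $\omega$ mass, is smaller than the separation of the cusps.

## V. Conclusions

We have derived exact relations between the pion and kaon pair distributions of $D_s^+$ decays in the $f_0(980)$ region. For any production mechanism, the $\pi^+\pi^-$ intensity and the on-shell scattering matrix determine both kaon amplitudes up to a common phase. A sum rule fixes the relative normalization from decay spectra alone. For a real isoscalar source, which includes the model of Ref. [6], the pion line shape is the only input needed.

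We have not tested the relations against data, since that requires a new fit at the event level. The most direct test is to measure the two $\pi^+\pi^-$ cusps separately and compare them with the threshold yields of $K^+K^-$ and $K_S^0K_S^0$.

The derivation does not depend on the parent meson. It also applies to $D^+$, $B$ and $B_s$ decays, and separately to each of two $CP$-conjugate modes, provided that no other singularity intrudes on the threshold region.
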